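\documentclass[11pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\def\N{\mathbb N}
\def\C{\mathbb C}
\def\Z{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Unitary dilations and cycle-free monoids]{Unitary dilations and cycle-free presentations of monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the graded monoids for which the dilation theorems of Sz.-Nagy and And\^o hold: every representation by contractions has a unitary dilation if and only if the monoid has a presentation that is cycle-free in the sense of Adian. For right-cancellative graded monoids, a one-sided version of this condition characterizes the existence of isometric dilations. As applications, we show that an Artin monoid has the dilation property exactly when its relations form a forest, so that two contractions satisfying a braid relation dilate to two unitaries satisfying the same relation. We also settle the question for commutative graded monoids and for graph products of graded monoids, and we dilate semigroups of completely positive maps.
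\end{abstract}

\maketitle

\section{Introduction}

Dilation theory began with Sz.-Nagy's theorem that the powers of a contraction on Hilbert space are compressions of the powers of a unitary \cite{SzNagy}. Ten years later And\^o proved that two commuting contractions dilate to two commuting unitaries \cite{Ando}. Parrott then showed that three commuting contractions need not dilate \cite{Parrott}, and Varopoulos that they need not even satisfy von Neumann's inequality \cite{Varopoulos}. These are statements about the monoids $\N$, $\N^2$ and $\N^3$, and they raise a basic question: for which monoids does every contractive representation have a unitary dilation?

The answer is known for several families. It is positive for free monoids \cite{Bozejko}, for positive cones of totally ordered abelian groups \cite{Mlak}, and for cyclically commuting tuples \cite{GasparRacz}. It is negative for the submonoid of $\N$ generated by $2$ and $3$, see \cite{DJM}. Op\v{e}la proved that it is positive for a right-angled Artin monoid precisely when the commutation graph has no cycles \cite{Opela}. And\^o's theorem also has versions for commutation up to a scalar \cite{Sebestyen,KeshariMallick} and for product systems over $\N^2$ \cite{Solel}, and related questions for digraph algebras are studied in \cite{DPP,Davidson}.

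For general monoids, progress has come mostly from imposing extra conditions on the representation. Following Brehmer \cite{Brehmer}, B.~Li characterized by a family of operator inequalities the contractive representations of a right-LCM monoid that have a Nica-covariant isometric dilation \cite{BLi}. Laca and Li used this theorem to prove functoriality of full semigroup C*-algebras, and deduced that an Artin monoid is Nica amenable only if it is right-angled \cite{LacaLi}. Their work shows how much a dilation theorem can say about a monoid, and it motivates the present paper. We ask when dilations exist with no condition on the representation. As far as we know, this was unsettled even for two contractions satisfying the braid relation $ABA=BAB$.

We answer the question for all \emph{graded} monoids, that is, those carrying an additive length function. The answer is a condition introduced by Adian in his work on embedding monoids in groups \cite{Adian}. The \emph{left graph} of a presentation has the generators as vertices, and for each relation $u=v$ an edge joining the first letters of $u$ and $v$. The \emph{right graph} is defined using the last letters. The presentation is \emph{cycle-free} if both graphs are forests. Our main result, Theorem~\ref{thm:main}, is that every contractive representation of a graded monoid has a unitary dilation if and only if the monoid has a cycle-free presentation. The condition can be read off from any presentation without redundant relations. For right-cancellative graded monoids, the left graph alone decides whether isometric dilations exist, Theorem~\ref{thm:isometric}. The theorems of Sz.-Nagy, And\^o and Op\v{e}la are special cases, and so is the failure of dilation for $\N^3$.

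After a preliminary section, we prove these results in Section~\ref{sec:main}. The usual proofs of And\^o's theorem depend on the special form of the commutation relation. Instead, we first allow the dilation space to vary with the degree. Each new space can then be built from the earlier ones by gluing defect spaces along the left graph, and a F{\o}lner average removes the dependence on the degree. The grading enters only through the amenability of $\Z$, so the resulting dilation theorem, Theorem~\ref{thm:diln}, holds whenever the monoid has a suitable homomorphism to an amenable group. Matching defect spaces goes back to And\^o, and the combination of a completion argument with an invariant mean was used by Bakonyi and Timotin to extend positive definite functions \cite{BakonyiTimotin}. For the converse we turn a cycle into a nilpotent representation with no dilation, in the spirit of the examples of Parrott and Op\v{e}la.

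Section~\ref{sec:applications} contains the applications. We classify the Artin monoids with the dilation property in Theorem~\ref{thm:Artin}, and then treat one-relator monoids, commutative monoids and graph products. Finally, in Theorem~\ref{thm:CP} we extend Bhat's dilation theorem for two commuting completely positive maps \cite{Bhat} to all graded monoids with a presentation whose left graph is a forest.

\section{Preliminaries on presentations and contractive representations}

A \emph{presentation} $\langle S\mid R\rangle$ consists of a set $S$ of letters and a set $R$ of relations $(u,v)$, where $u$ and $v$ are \emph{nonempty} words in $S$. Neither set has to be finite. It defines a monoid $P$, with identity $e$, and a group $G$, which is the universal group of $P$. We use the same symbol for a word and for the element it represents. The presentation is \emph{irredundant} if no relation holds in the monoid defined by the remaining ones.

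\begin{definition}
The \emph{left graph} of $\langle S\mid R\rangle$ has vertex set $S$ and one edge for each $(u,v)\in R$, joining the first letter of $u$ to the first letter of $v$. The \emph{right graph} is defined in the same way with last letters. Loops and pairs of parallel edges count as cycles. The presentation is \emph{cycle-free} if both graphs are forests.
\end{definition}

We will use the following classical result, but only for the necessity of our criterion and in Corollary~\ref{cor:commutative}.

\begin{theorem}[Adian \cite{Adian}, see also \cite{Remmers}]\label{thm:Adian}
A monoid with a cycle-free presentation embeds in a group. In particular, it is cancellative.
\end{theorem}

A monoid $P$ is \emph{graded} if there is a homomorphism $\ell:P\to\N$ with $\ell(p)>0$ for all $p\neq e$. We call $\ell(p)$ the \emph{degree} of $p$. In any presentation of $P$ the letters have positive degree, and the two sides of a relation have the same degree, which we call the degree of the relation. An \emph{atom} is an element other than $e$ that is not a product of two elements other than $e$.

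\begin{lemma}\label{lem:irredundant}
Every graded monoid $P$ has an irredundant presentation whose letters are the atoms of $P$.
\end{lemma}

\begin{proof}
The atoms generate $P$, by induction on the degree. Suppose the relations of degree less than $L$ have been chosen, and let $P'$ be the monoid they define. For each $p\in P$ of degree $L$, choose one word for each preimage of $p$ in $P'$, single out one of these words $u$, and add a relation $(u,v)$ for each of the other words $v$. The result is a presentation of $P$. A relation of degree $L$ can be applied to a word of degree $L$ only if that word is one of its sides. Hence the words obtainable from $v$ without using $(u,v)$ are those equal to $v$ in $P'$, and $u$ is not among them.
\end{proof}

For the existence of dilations a weaker hypothesis than a grading is enough. The name is borrowed from the controlled maps used to prove amenability in \cite{LacaRaeburn}, although the condition is different.

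\begin{definition}
A presentation of $P$ is \emph{controlled} if there are an amenable group $Q$ and a homomorphism $\varphi:P\to Q$ such that $\varphi(w)\neq 1$ for every nonempty word $w$.
\end{definition}

Every presentation of a graded monoid is controlled, with $Q=\Z$ and $\varphi=\ell$.

\begin{definition}
A \emph{contractive representation} of $P$ is a unital homomorphism $T:P\to\cB(\cH)$ with $\|T_p\|\leq 1$ for all $p$. A \emph{dilation} of $T$ is a contractive representation $V$ on a Hilbert space $\cK\supset\cH$ such that
\[
P_\cH V_p\big|_\cH=T_p,\qquad p\in P.
\]
The dilation is \emph{isometric}, or \emph{unitary}, if every $V_p$ is an isometry, or a unitary. We say that $P$ has the \emph{isometric}, or \emph{unitary}, \emph{dilation property} if every contractive representation of $P$ has such a dilation.
\end{definition}

We will repeatedly use the observation that, for any dilation $V$ of $T$ and any $\xi\in\cH$,
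\begin{equation}\label{eq:fullnorm}
\|T_p\xi\|=\|\xi\|\quad\Longrightarrow\quad V_p\xi=T_p\xi .
\end{equation}
Reversing all words gives a presentation of the opposite monoid $P^{\rm op}$. This exchanges the left and right graphs and preserves the property of being controlled. Taking adjoints exchanges the contractive representations of $P$ with those of $P^{\rm op}$, and it preserves unitary dilations.

It costs nothing to prove the dilation theorem with multiplicities, and this will be needed for completely positive maps. Fix a Hilbert space $E_s$ for each $s\in S$. For a word $w=s_1\cdots s_n$ put $E_w=E_{s_1}\otimes\cdots\otimes E_{s_n}$, with $E_w=\C$ for the empty word. Fix also a unitary $\tau_r:E_u\to E_v$ for each relation $r=(u,v)$. Given operators $T_s:E_s\otimes\cH\to\cH$, define $T_w:E_w\otimes\cH\to\cH$ by $T_{sw}=T_s(1\otimes T_w)$, starting from the identity for the empty word.

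\begin{definition}
A \emph{contractive system} on $\cH$ is a family of contractions $T_s:E_s\otimes\cH\to\cH$ such that $T_u=T_v(\tau_r\otimes 1)$ for every relation $r=(u,v)$. The system is \emph{isometric} if every $T_s$ is an isometry.
\end{definition}

When all $E_s=\C$ and all $\tau_r=1$, a contractive system is simply a contractive representation of $P$.

\section{Main Results}\label{sec:main}

We begin with the gluing step. It is the only place in the construction where the absence of cycles is used.

\begin{lemma}\label{lem:glue}
Let $\Lambda$ be a forest and $\cH$ a Hilbert space. Suppose that for each vertex $s$ we are given a Hilbert space $\cL_s$ and a contraction $C_s:\cL_s\to\cH$. Suppose that for each edge $r$, with endpoints $s$ and $t$, we are given a Hilbert space $\cL_r$ and isometries $I_{r,s}:\cL_r\to\cL_s$ and $I_{r,t}:\cL_r\to\cL_t$ with $C_sI_{r,s}=C_tI_{r,t}$. Then there are a Hilbert space $\cK\supset\cH$ and isometries $W_s:\cL_s\to\cK$ such that
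\[
P_\cH W_s=C_s\quad\text{and}\quad W_sI_{r,s}=W_tI_{r,t}
\]
for every vertex $s$ and every edge $r$ with endpoints $s,t$.
\end{lemma}

\begin{proof}
Put $D_s=(1-C_s^*C_s)^{1/2}$. For an edge $r$ with endpoints $s,t$ and $x\in\cL_r$,
\begin{equation}\label{eq:defect}
\|D_sI_{r,s}x\|^2=\|x\|^2-\|C_sI_{r,s}x\|^2=\|x\|^2-\|C_tI_{r,t}x\|^2=\|D_tI_{r,t}x\|^2 .
\end{equation}
Let $\cL=\bigoplus_s\cL_s$, the sum over all vertices, and choose a root in each component of $\Lambda$. By induction on the distance to the root, we define isometries $J_t:\cL_t\to\cL$ with range contained in the summands indexed by $t$ and its ancestors. For a root, $J_t$ is the inclusion. Any other vertex $t$ is joined to its parent $s$ by a single edge $r$. By \eqref{eq:defect}, the formula
\begin{equation}\label{eq:J}
J_tD_tI_{r,t}x=J_sD_sI_{r,s}x
\end{equation}
defines an isometry on the closed range of $D_tI_{r,t}$. Its values are orthogonal to the summand $\cL_t$ of $\cL$. On the orthogonal complement of that closed range, let $J_t$ be the inclusion into the summand $\cL_t$. Then $J_t$ is an isometry.

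Every edge joins a vertex to its parent, so \eqref{eq:J} holds for all edges. Take $\cK=\cH\oplus\cL$ and $W_sx=C_sx\oplus J_sD_sx$.
\end{proof}

\begin{theorem}\label{thm:diln}
Let $\langle S\mid R\rangle$ be a controlled presentation whose left graph is a forest. For every contractive system $T$ on $\cH$ there is an isometric system $V$ on a Hilbert space $\cK\supset\cH$ such that
\[
P_\cH V_w=T_w(1\otimes P_\cH)\qquad\text{for every word } w .
\]
\end{theorem}

\begin{proof}
Let $\varphi:P\to Q$ be as in the definition of a controlled presentation. For a word $w$ and $q\in Q$, write $w^{-1}q$ for $\varphi(w)^{-1}q$.

\smallskip
\emph{Step 1: a dilation over a finite set.} Fix a nonempty finite set $F\subset Q$. Say that a word $w$ \emph{fits at} $q\in F$ if $y^{-1}q\in F$ for every prefix $y$ of $w$, including $w$ itself. We construct Hilbert spaces $\cK_q\supset\cH$ for $q\in F$, and isometries
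\[
V_{s,q}:E_s\otimes\cK_{s^{-1}q}\to\cK_q
\]
for the letters $s$ that fit at $q$. They determine isometries $V_{w,q}:E_w\otimes\cK_{w^{-1}q}\to\cK_q$ for all words that fit at $q$, by $V_{sw,q}=V_{s,q}(1\otimes V_{w,s^{-1}q})$. We require that
\begin{align}
P_\cH V_{w,q}&=T_w(1\otimes P_\cH)&&\text{if $w$ fits at $q$},\label{eq:compress}\\
V_{u,q}&=V_{v,q}(\tau_r\otimes 1)&&\text{if $r=(u,v)\in R$ and both $u$ and $v$ fit at $q$}.\label{eq:relation}
\end{align}
Both sides of \eqref{eq:relation} have the same domain because $\varphi(u)=\varphi(v)$.

Write $q'<q$ if $q'=w^{-1}q$ for a nonempty word $w$. This is a strict partial order, since no nonempty word is sent to $1$. We proceed by induction along this order on the finite set $F$, so suppose the construction has been carried out at every $q'<q$ in $F$.

Let $\Lambda$ be the subgraph of the left graph whose vertices are the letters that fit at $q$, and whose edges are the relations both of whose sides fit at $q$. It is a forest. For a vertex $s$ put
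\[
\cL_s=E_s\otimes\cK_{s^{-1}q},\qquad C_s=T_s(1\otimes P_\cH).
\]
For an edge $r=(u,v)$, with $u=su'$ and $v=tv'$, put
\[
\cL_r=E_u\otimes\cK_{u^{-1}q},\qquad I_{r,s}=1\otimes V_{u',s^{-1}q},\qquad I_{r,t}=(1\otimes V_{v',t^{-1}q})(\tau_r\otimes 1).
\]
The last two maps are isometries. By \eqref{eq:compress} at $s^{-1}q$ and at $t^{-1}q$,
\[
C_sI_{r,s}=T_u(1\otimes P_\cH)=T_v(\tau_r\otimes P_\cH)=C_tI_{r,t}.
\]
Let $\cK_q$ and $V_{s,q}=W_s$ be given by Lemma~\ref{lem:glue}. The first conclusion of the lemma is \eqref{eq:compress} for letters, and it extends to words by the induction hypothesis. The second conclusion is \eqref{eq:relation}.

\smallskip
\emph{Step 2: averaging.} Choose a net of finite sets $F\subset Q$ with $|gF\,\triangle\, F|/|F|\to 0$ for every $g\in Q$, and carry out Step 1 for each of them. Passing to a universal subnet, we may assume that every bounded net of scalars indexed by it converges. We say that a statement holds for \emph{almost all} $q$ if the proportion of $q\in F$ for which it fails tends to $0$. Any given word fits at almost all $q$.

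Let $\cM$ be the algebraic direct sum of the Hilbert spaces $E_w\otimes\cH$ over all words $w$. For $x\in E_w\otimes\cH$ and $q\in F$, define $x(F,q)\in\cK_q$ to be $V_{w,q}x$ if $w$ fits at $q$, and $0$ otherwise. Extend this linearly to $\cM$. For fixed $x$ the norms $\|x(F,q)\|$ are uniformly bounded, so
\[
\langle x,x'\rangle_0=\lim_F\frac1{|F|}\sum_{q\in F}\big\langle x(F,q),x'(F,q)\big\rangle
\]
is a positive semidefinite form on $\cM$. Let $\cK$ be the Hausdorff completion, and let $[x]\in\cK$ be the class of $x$. The map $x\mapsto[x]$ is isometric on each summand. In particular, the summand of the empty word embeds $\cH$ in $\cK$. By \eqref{eq:compress},
\begin{equation}\label{eq:proj}
P_\cH[x]=T_wx,\qquad x\in E_w\otimes\cH .
\end{equation}

Let $y$ be a word, $\zeta\in E_y$ and $x\in\cM$. The element $\zeta\otimes x$ of $\cM$ satisfies
\begin{equation}\label{eq:shift}
(\zeta\otimes x)(F,q)=V_{y,q}\big(\zeta\otimes x(F,y^{-1}q)\big)\qquad\text{for almost all } q .
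\end{equation}
Take $y$ to be a letter $s$. Since $V_{s,q}$ is an isometry, and the averages are asymptotically invariant under $q\mapsto s^{-1}q$, we obtain
\[
\langle\zeta\otimes x,\zeta'\otimes x'\rangle_0=\langle\zeta,\zeta'\rangle\,\langle x,x'\rangle_0,\qquad \zeta,\zeta'\in E_s .
\]
Hence $V_s(\zeta\otimes[x])=[\zeta\otimes x]$ defines an isometry $V_s:E_s\otimes\cK\to\cK$. By induction and continuity, $V_y(\zeta\otimes[x])=[\zeta\otimes x]$ for every word $y$ and every $\zeta\in E_y$.

If $r=(u,v)\in R$ and $\zeta\in E_u$, then \eqref{eq:relation} and \eqref{eq:shift} show that $\zeta\otimes x$ and $\tau_r\zeta\otimes x$ take the same value at almost all $q$. They therefore have the same class, which means that $V_u=V_v(\tau_r\otimes1)$. Finally, \eqref{eq:proj} gives
\[
P_\cH V_y(\zeta\otimes[x])=T_{yw}(\zeta\otimes x)=T_y(\zeta\otimes P_\cH[x]),\qquad x\in E_w\otimes\cH,
\]
and such vectors $\zeta\otimes[x]$ span a dense subspace of $E_y\otimes\cK$.
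\end{proof}

\begin{corollary}\label{cor:diln}
Let $P$ be a monoid with a controlled presentation.
\begin{enumerate}
\item If the left graph is a forest, then every contractive representation of $P$ on $\cH$ has an isometric dilation for which $\cH^\perp$ is invariant.
\item If the presentation is cycle-free, then $P$ has the unitary dilation property.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Theorem~\ref{thm:diln} with all $E_s=\C$ and all $\tau_r=1$.

For part (2), apply (1) to $P^{\rm op}$ and take adjoints. This shows that every contractive representation of $P$ also has a dilation by coisometries. Starting from $T^{(0)}=T$, choose representations $T^{(n)}$ on increasing spaces $\cH_n$, each a dilation of the preceding one, consisting of isometries for odd $n$ and of coisometries for even $n\geq2$.

If $n$ is odd and $m\geq n$, then $T_p^{(m)}$ agrees with $T_p^{(n)}$ on $\cH_n$ by \eqref{eq:fullnorm}. So there is an isometric representation $U$ on the completion of $\bigcup_n\cH_n$ that restricts to $T^{(n)}$ for every odd $n$, and $U$ is a dilation of every $T^{(n)}$. For even $n\geq 2$ the compression of $U_p^*$ to $\cH_n$ is an isometry, so $U_p^*$ is isometric on $\cH_n$. Thus $U_p$ is unitary.
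\end{proof}

We now turn to the converse. The idea is to truncate a representation just before the relation that closes a cycle takes effect.

\begin{proposition}\label{pro:obstruction}
Let $P=\langle S\mid R\rangle$ be graded, and let $r=(u,v)\in R$ have degree $L$. Let $R_0\subset R$ be a set of relations of degree at most $L$ that contains all those of degree less than $L$, and put $P_0=\langle S\mid R_0\rangle$. Assume that
\begin{enumerate}
\item[(a)] $u\neq v$ in $P_0$;
\item[(b)] the first letters of $u$ and $v$ lie in the same component of the left graph of $\langle S\mid R_0\rangle$;
\item[(c)] if $p,p'\in P_0$ and $s\in S$ satisfy $ps=p's$ and $\ell(ps)\leq L$, then $p=p'$.
\end{enumerate}
Then $P$ has a representation $T$ by partial isometries, with $T_p=0$ whenever $\ell(p)\geq L$, that has no isometric dilation. If $S$ is finite, this representation is finite-dimensional.
\end{proposition}

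\begin{proof}
Let $B=\{p\in P_0:1\leq\ell(p)\leq L\}$ and $\cH=\ell^2(B)$. For a word $w$, define $\rho_w\delta_p=\delta_{pw}$ if $pw\in B$, and $\rho_w\delta_p=0$ otherwise. By (c), $\rho_w$ is a partial isometry. Put $T_w=\rho_w^*$. Then $T_{yw}=T_yT_w$ for all words $y,w$. The relations of degree less than $L$ hold for $T$ because they hold in $P_0$. The others hold because $T_w=0$ when $\ell(w)\geq L$. So $T$ is a contractive representation of $P$.

Suppose $V$ is an isometric dilation of $T$. For each letter $s$ of degree at most $L$, put $\eta_s=V_s\delta_s$. If $w=sw'$ is a word of degree at most $L$, then $T_{w'}\delta_w=\delta_s$. Hence $V_{w'}\delta_w=\delta_s$ by \eqref{eq:fullnorm}, and
\begin{equation}\label{eq:eta}
V_w\delta_w=\eta_s .
\end{equation}
The two sides of a relation in $R_0$ determine the same basis vector of $\cH$ and the same isometry. By \eqref{eq:eta}, it follows that $\eta_s=\eta_t$ whenever $s$ and $t$ are adjacent in the left graph of $\langle S\mid R_0\rangle$. Now (b) and \eqref{eq:eta} give $V_u\delta_u=V_v\delta_v$. But $V_u=V_v$ is injective, so $\delta_u=\delta_v$, contradicting (a).
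\end{proof}

\begin{example}
For $\N^3=\langle a,b,c\mid ab=ba,\ ac=ca,\ bc=cb\rangle$, take $r=(ab,ba)$ and let $R_0$ consist of the other two relations. We obtain three partial isometries on $\C^{10}$, all of whose products of length two vanish, with no dilation to commuting isometries.
\end{example}

\begin{theorem}\label{thm:main}
Let $P$ be a graded monoid with universal group $G$, and let $p\mapsto U_p$ be the canonical map from $P$ to the full group C*-algebra $C^*(G)$. The following are equivalent:
\begin{enumerate}
\item $P$ has the unitary dilation property;
\item for every contractive representation $T$ of $P$, every $n$, and every finitely supported family of matrices $c_p\in M_n(\C)$,
\[
\Big\|\sum_{p}c_p\otimes T_p\Big\|\leq\Big\|\sum_pc_p\otimes U_p\Big\|;
\]
\item $P$ has a cycle-free presentation;
\item every irredundant presentation of $P$ is cycle-free.
\end{enumerate}
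\end{theorem}

\begin{proof}
A representation of $P$ by unitaries extends to a representation of $C^*(G)$, so (1) implies (2). If (2) holds, then $U_p\mapsto T_p$ defines a unital completely contractive homomorphism on the subalgebra of $C^*(G)$ spanned by the $U_p$. By Arveson's dilation theorem \cite{Arveson}, this homomorphism is a compression of a representation of $C^*(G)$, which gives (1). Lemma~\ref{lem:irredundant} shows that (4) implies (3), and Corollary~\ref{cor:diln} shows that (3) implies (1).

It remains to prove that (1) implies (4). Let $\langle S\mid R\rangle$ be an irredundant presentation that is not cycle-free. Let $L$ be least such that the relations of degree at most $L$ produce a cycle in one of the two graphs. Cycles are finite, so there is a minimal finite set $R_1$ of relations of degree $L$ that produces such a cycle together with the relations of smaller degree. Choose $r\in R_1$, and let $R_0$ consist of $R_1\setminus\{r\}$ and all relations of degree less than $L$.

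Then $\langle S\mid R_0\rangle$ is cycle-free, and adding $r$ closes a cycle. Replacing $P$ by $P^{\rm op}$ if necessary, we may assume that this happens in the left graph. This is condition (b) of Proposition~\ref{pro:obstruction}. Condition (a) holds by irredundancy, and (c) holds by Theorem~\ref{thm:Adian}. So some contractive representation has no isometric dilation, and (1) fails.
\end{proof}

For a finite presentation of a graded monoid, each element is represented by finitely many words, so redundant relations can be detected and deleted one at a time. The unitary dilation property is therefore decidable for such presentations. When it fails, the proof exhibits a counterexample consisting of nilpotent matrices.

\begin{theorem}\label{thm:isometric}
Let $P$ be a right-cancellative graded monoid. The following are equivalent:
\begin{enumerate}
\item $P$ has the isometric dilation property;
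\item $P$ has a presentation whose left graph is a forest;
\item the left graph of every irredundant presentation of $P$ is a forest.
\end{enumerate}
\end{theorem}

\begin{proof}
As before, (3) implies (2) and (2) implies (1). Suppose the left graph of an irredundant presentation contains a cycle. Let $r$ be a relation of largest degree $L$ on that cycle, and let $R_0$ consist of all other relations of degree at most $L$. Conditions (a) and (b) of Proposition~\ref{pro:obstruction} hold. If $ps=p's$ in $P_0$ and $\ell(ps)\leq L$, then $p$ and $p'$ have the same image in $P$, by right cancellation. The map $P_0\to P$ is injective in degrees less than $L$, so $p=p'$. Thus (c) holds as well, and (1) fails.
\end{proof}

The dilation theorem also yields a counterpart, without covariance, of the functoriality theorem of Laca and Li, by their device of extending a representation by zero \cite{LacaLi}. Let $C^*_{\rm iso}(P)$ be the universal C*-algebra generated by an isometric representation of $P$. Following \cite{LacaLi}, a submonoid $P_1\subset P$ is \emph{closed under factorization} if $pq\in P_1$ implies $p,q\in P_1$.

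\begin{corollary}
Suppose $P$ has a controlled presentation whose left graph is a forest, and $P_1\subset P$ is closed under factorization. Then the canonical homomorphism $C^*_{\rm iso}(P_1)\to C^*_{\rm iso}(P)$ is injective.
\end{corollary}

\begin{proof}
Extend an isometric representation $W$ of $P_1$ on $\cH$ by zero. The result is a contractive representation of $P$, since $P_1$ is closed under factorization. Let $V$ be the dilation given by Corollary~\ref{cor:diln}(1). For $p\in P_1$, the subspace $\cH^\perp$ is invariant for $V_p$, and so is $\cH$, by \eqref{eq:fullnorm}. Hence $W$ is a direct summand of $V|_{P_1}$. Now take for $W$ a representation that is faithful on $C^*_{\rm iso}(P_1)$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Artin Monoids}
Let $M=(m_{s,t})$ be a Coxeter matrix on a set $S$. The Artin monoid $A_M^+$ has letters $S$ and one relation
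\[
\underbrace{sts\cdots}_{m_{s,t}}=\underbrace{tst\cdots}_{m_{s,t}}
\]
for each pair $s\neq t$ with $m_{s,t}<\infty$. Let $\Gamma_M$ be the graph on $S$ whose edges are these pairs. Note that commuting pairs are edges of $\Gamma_M$.

\begin{theorem}\label{thm:Artin}
For an Artin monoid $A_M^+$ the following are equivalent:
\begin{enumerate}
\item $A_M^+$ has the unitary dilation property;
\item $A_M^+$ has the isometric dilation property;
\item $\Gamma_M$ is a forest.
\end{enumerate}
\end{theorem}

\begin{proof}
The monoid is graded by word length, and it is cancellative \cite[Proposition 2.3]{BrieskornSaito}. Its standard presentation is irredundant, because no relation other than the one for $\{s,t\}$ can be applied to a word in $s$ and $t$. Both the left and the right graph equal $\Gamma_M$. Apply Theorems~\ref{thm:main} and~\ref{thm:isometric}.
\end{proof}

The right-angled case is Op\v{e}la's theorem \cite{Opela}. The theorem shows that And\^o's result has an analogue for every braid relation. For instance, if $A$ and $B$ are contractions on $\cH$ with $ABA=BAB$, then there are unitaries $U$ and $V$ on a larger space with $UVU=VUV$ and
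\[
w(A,B)=P_\cH\, w(U,V)\big|_\cH\qquad\text{for every positive word } w .
\]
The corresponding statement fails for the braid monoids on four or more strands.

\subsection{One-Relator and Commutative Monoids}
For a word $w$, let $|w|_s$ be the number of occurrences of the letter $s$ in $w$.

\begin{corollary}
Let $u\neq v$ be nonempty words in a finite alphabet $S$. Suppose that the integers $|u|_s-|v|_s$, for $s\in S$, are all zero or take both signs. Then $\langle S\mid u=v\rangle$ has the unitary dilation property if and only if $u$ and $v$ have different first letters and different last letters.
\end{corollary}

\begin{proof}
The hypothesis allows us to choose positive integers $\ell(s)$ with $\sum_s\ell(s)(|u|_s-|v|_s)=0$, so the monoid is graded. The presentation is irredundant, and it is cycle-free exactly when neither graph has a loop.
\end{proof}

\begin{example}
The Baumslag--Solitar monoid $\langle a,b\mid ab^m=b^na\rangle$, with $m,n\geq1$, is not graded when $m\neq n$. In that case its presentation is controlled by the homomorphism to the affine group of $\mathbb Q$ that sends $a$ to $x\mapsto nx/m$ and $b$ to $x\mapsto x+1$. The presentation is cycle-free, so Corollary~\ref{cor:diln} gives the unitary dilation property for all $m,n\geq 1$.
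\end{example}

Among commutative graded monoids, the two classical theorems are the only nontrivial ones.

\begin{corollary}\label{cor:commutative}
A commutative graded monoid has the unitary dilation property if and only if it is isomorphic to $\{e\}$, $\N$ or $\N^2$.
\end{corollary}

\begin{proof}
These three monoids have cycle-free presentations. Conversely, suppose $P$ has the property, and take an irredundant presentation on its atoms. It is cycle-free by Theorem~\ref{thm:main}, so $P$ is cancellative.

Let $r=(su',tv')$ be a relation. Then $s\neq t$, and $u'$ and $v'$ are nonempty because $s$ and $t$ are atoms. Since $st=ts$ in $P$, the word $st$ can be rewritten into $ts$. The first letters of the successive words trace a walk from $s$ to $t$ in the left graph. That graph is a forest, so the walk crosses the edge $r$. Hence $st=su'z=tv'z$ in $P$ for some $z$. Cancellation gives $t=u'z$ and $s=v'z$, which forces $u'=t$ and $v'=s$.

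So every relation is a commutation of two letters. Two letters that are not adjacent in the left graph then fail to commute. The left graph is therefore both complete and a forest, and it has at most two vertices.
\end{proof}

\subsection{Graph Products}
Let $\Gamma$ be a simple graph with a monoid $P_i$ at each vertex $i$. Their graph product is the quotient of the free product in which $P_i$ and $P_j$ commute whenever $i$ and $j$ are adjacent.

\begin{corollary}
Suppose every $P_i$ is graded and nontrivial. The graph product has the unitary dilation property if and only if the following conditions hold:
\begin{enumerate}
\item $\Gamma$ is a forest;
\item $P_i$ has the unitary dilation property for each isolated vertex $i$;
\item for each non-isolated vertex $i$, either $P_i\cong\N$, or $P_i$ is free and $i$ has a unique neighbour $j$, with $P_j\cong\N$.
\end{enumerate}
\end{corollary}

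\begin{proof}
Choose irredundant presentations $\langle S_i\mid R_i\rangle$ on the atoms. The graph product is graded, and it is presented by the $R_i$ together with the relations $st=ts$ for $s\in S_i$, $t\in S_j$ and $i,j$ adjacent. This presentation is irredundant. For a relation in $R_i$, this is seen by deleting all letters outside $S_i$. For a commutation relation, no other relation applies to the word $st$.

Each of its two graphs is the disjoint union of the corresponding graphs of the factors, with $S_i$ completely joined to $S_j$ whenever $i$ and $j$ are adjacent. A cycle in $\Gamma$ produces a cycle in these graphs. A relation in $R_i$, for $i$ not isolated, produces a loop or a triangle. If $|S_i|\geq2$ and at least two letters belong to neighbours of $i$, there is a square. If none of these occurs, then the part lying over the non-isolated vertices is obtained from a forest by duplicating leaves, so it is a forest. The result follows from Theorem~\ref{thm:main}.
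\end{proof}

In particular, for a graded monoid $P$, the product $P\times\N$ has the unitary dilation property if and only if $P$ is free.

\subsection{Completely Positive Maps}
The dilation problem has a well-known analogue in which contractions are replaced by completely positive maps and isometries by endomorphisms. Two commuting maps can always be dilated \cite{Bhat,Solel}, while three cannot in general; see \cite{ShalitSkeide} for an account of the problem over general monoids. We follow the route of \cite{Solel}, with Theorem~\ref{thm:diln} in place of the dilation theorem over $\N^2$.

\begin{theorem}\label{thm:CP}
Suppose $P$ has a controlled presentation whose left graph is a forest. Let $(\Theta_p)_{p\in P}$ be normal contractive completely positive maps on $\cB(\cH)$, with $\Theta_e=\mathrm{id}$ and $\Theta_{pq}=\Theta_p\circ\Theta_q$. Then there are a Hilbert space $\cK\supset\cH$ and normal $*$-endomorphisms $\theta_p$ of $\cB(\cK)$, not necessarily unital, with $\theta_e=\mathrm{id}$, $\theta_{pq}=\theta_p\circ\theta_q$ and
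\[
P_\cH\,\theta_p(x)\big|_\cH=\Theta_p\big(P_\cH\, x|_\cH\big),\qquad p\in P,\ x\in\cB(\cK).
\]
\end{theorem}

\begin{proof}
For each letter $s$, write $\Theta_s(x)=T_s(1\otimes x)T_s^*$ with a contraction $T_s:E_s\otimes\cH\to\cH$. After enlarging the spaces, we may assume that every $E_s$ has the same infinite dimension $\kappa$, and that $T_s$ vanishes on $E_s'\otimes\cH$ for a closed subspace $E_s'\subset E_s$ of dimension $\kappa$. Then $\Theta_w(x)=T_w(1\otimes x)T_w^*$ for every word $w$.

The closed span of $(1\otimes\cB(\cH))T_w^*\cH$ has the form $M_w\otimes\cH$ for a closed subspace $M_w\subset E_w$. If $w$ is nonempty, the orthogonal complement of $M_w$ has dimension $\kappa$. For a relation $r=(u,v)$ we have $\Theta_u=\Theta_v$, so
\[
(1\otimes x)T_u^*h\mapsto(1\otimes x)T_v^*h
\]
defines a unitary from $M_u\otimes\cH$ onto $M_v\otimes\cH$ that intertwines the actions of $\cB(\cH)$. It is therefore induced by a unitary $M_u\to M_v$, which we extend to a unitary $\tau_r:E_u\to E_v$. Then $(\tau_r\otimes1)T_u^*=T_v^*$, that is, $T_u=T_v(\tau_r\otimes 1)$. So $T$ is a contractive system.

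Let $V$ be the isometric system given by Theorem~\ref{thm:diln}, and put $\theta_w(x)=V_w(1\otimes x)V_w^*$. These are normal $*$-endomorphisms with $\theta_{yw}=\theta_y\circ\theta_w$. They satisfy $\theta_u=\theta_v$ for each relation, because $\tau_r$ is unitary. The compression formula follows from $P_\cH V_w=T_w(1\otimes P_\cH)$.
\end{proof}

\begin{remark}
Our characterizations are proved only for graded monoids, and the dilation theorem only for controlled presentations. We do not know whether every monoid with a cycle-free presentation has the unitary dilation property. Amenability is used only in Step 2 of the proof of Theorem~\ref{thm:diln}, and a general result would seem to need a replacement for that averaging.
\end{remark}

\end{document}
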